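# Isotonic subgroup selection: a short proof, a correction, and the exact minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Müller, Reeve, Cannings and Samworth bounds the regret of a procedure that selects a subset of a superlevel set of an increasing regression function. We show that, as printed, the theorem is false in every dimension d ≥ 2. Adding one line to the procedure repairs it. This line can only enlarge the selected set, and the Type I error guarantee is unchanged. We give a one-page proof of the repaired theorem, under the original hypotheses and with one logarithm fewer. We also give short proofs of the Type I error guarantee and of the minimax lower bound. Our lower bound gains a logarithm, which determines the exact minimax rate for d ≥ 2.

## 1. Setting and known results

Write $\preceq$ for the coordinatewise order on $\mathbb R^d$, $[x,y]=\{z:x\preceq z\preceq y\}$, and $\mathbf 1=(1,\dots,1)$. Distances are in the supremum norm, $B(x,r)$ is the closed ball, and $\log_+x=\log(x\vee e)$. The *upper hull* of a set consists of all points $\succeq$ one of its members.

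### The model

We observe independent copies $(X_i,Y_i)$, $i\le n$, of a pair $(X,Y)\sim P$, where $X\sim\mu$. The class $\mathcal P_{\rm Mon}$ consists of those $P$ for which $\eta(x)=\mathbb E(Y\mid X=x)$ is increasing on $\mathbb R^d$ and
$$\mathbb E\bigl(e^{t(Y-\eta(X))}\mid X\bigr)\le e^{\sigma^2t^2/2}\qquad(t\in\mathbb R).$$

Fix a threshold $\tau$, and put $U=\{\eta\ge\tau\}$ and $K=U\cap\operatorname{supp}\mu$. Given $\theta>1$ and $\gamma,\lambda>0$, let $\mathcal P$ be the class of $P\in\mathcal P_{\rm Mon}$ such that, for all $x\in K$ and $0<r\le1$,
$$\theta^{-1}r^d\le\mu(B(x,r))\le\theta(2r)^d,\tag{A1}$$
$$\eta(x+r\mathbf 1)\ge\tau+\lambda r^\gamma.\tag{A2}$$
This is the class $\mathcal P_{{\rm Mon},d}(\sigma)\cap\mathcal P_{{\rm Reg},d}(\tau,\theta,\gamma,\lambda)$ of [1].

A data-dependent set $\hat A$ is *valid* over a class if $\mathbb P(\hat A\subseteq U)\ge1-\alpha$ for every $P$ in that class. Its *regret* is $\operatorname{Reg}(\hat A)=\mu(U\setminus\hat A)$. This framework goes back to [2].

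### The procedure of [1]

Fix $\alpha\in(0,1)$ and $1\le m\le n$. For each $i\le m$, list the sample points $X_j\preceq X_i$, $j\le n$, by increasing distance from $X_i$, breaking ties by index. Let $S_k$ be the sum of $(Y_j-\tau)/\sigma$ over the first $k$ of them, and set
$$p_i=1\wedge\min_k\ 5.2\exp\Bigl\{-\frac{(S_k\vee0)^2}{2.0808\,k}+\frac{\log\log(2k)}{0.72}\Bigr\}.$$

Order the nodes $1,\dots,m$ by applying $\preceq$ to their covariates, with equal points ordered by index. Each non-maximal node takes as its *parent* the nearest of the nodes immediately above it. This defines a forest. Let $\ell(i)$ be the number of leaves in the subtree rooted at $i$.

Start with no node rejected, and repeat the following round until nothing changes.

- A *candidate* is an unrejected node whose parent is rejected or does not exist.
- Each candidate $i$ with $p_i\le\alpha\,\ell(i)/\#\{\text{unrejected leaves}\}$ is rejected, together with all nodes above it.

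The output $\hat A^{\rm ISS}$ is the upper hull of the rejected points.

### Known results

Put
$$\nu=\frac{n\lambda^2}{\sigma^2},\qquad\beta=2\gamma+d,\qquad\Lambda_\delta=\log_+\Bigl(\frac{m\log_+n}{\alpha\wedge\delta}\Bigr).$$
The main theorem of [1] is Theorem 15. It asserts that for some $C=C(d,\theta)$, all $P\in\mathcal P$ and all $\delta\in(0,1)$, the set $\hat A=\hat A^{\rm ISS}$ satisfies
$$\mathbb P\Bigl[\operatorname{Reg}(\hat A)>C\Bigl\{\Bigl(\frac{\Lambda_\delta}{\nu}\Bigr)^{1/\beta}+\Bigl(\frac{\log_+(m/\delta)}m\Bigr)^{1/d}\Bigr\}\Bigr]\le\delta,\tag{1}$$
$$\mathbb E\operatorname{Reg}(\hat A)\le C\Bigl\{\Bigl(\frac{\Lambda_1}{\nu}\Bigr)^{1/\beta}+\Bigl(\frac{\log_+m}m\Bigr)^{1/d}\Bigr\}.\tag{2}$$
The truncation of these bounds at 1 in [1] is automatic.

Two other results accompany it. Theorem 9 says that $\hat A^{\rm ISS}$ is valid over $\mathcal P_{\rm Mon}$. Theorem 17 says that, for $\alpha\le1/4$, every procedure valid over $\mathcal P$ has worst-case expected regret at least
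$$c(d,\gamma)\Bigl[1\wedge\Bigl\{\Bigl(\frac{\log_+(1/(5\alpha))}{\nu}\Bigr)^{1/\beta}+n^{-1/d}\Bigr\}\Bigr].$$

I know of no other proof of these results, and of no earlier correction. The later accounts [3, 4] refer back to [1]. My references to [1] are to its arXiv version; I have not checked the journal text.

## 2. What is new

Proposition 4 gives a counterexample to the literal statement of Theorem 15, so I prove that theorem for a repaired procedure. The repair is: **at the end, also reject every $i$ with $p_i\le\alpha/(100m)$.** Formally, let
$$\hat B=\text{upper hull of }\{X_i:i\le m,\ p_i\le\alpha/(100m)\},\qquad\hat A^+=\hat A^{\rm ISS}\cup\hat B.$$

**Theorem 1 (main theorem).** *Let $d\ge1$, $1\le m\le n$ and $\alpha\in(0,1)$.*

*(a) For every $P\in\mathcal P_{\rm Mon}$, we have $\mathbb P(\hat A^+\subseteq U\mid X_1,\dots,X_n)\ge1-\alpha$.*

*(b) Let $C=1600\,d\,16^d\theta^2$. For every $P\in\mathcal P$ and $\delta\in(0,1]$, every procedure $\hat A\supseteq\hat B$, and in particular $\hat A^+$, satisfies*
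$$\mathbb P\Bigl[\operatorname{Reg}(\hat A)>C\Bigl\{\Bigl(\frac{\Lambda_\delta}{\nu}\Bigr)^{1/\beta}+\Bigl(\frac{\log_+(1/\delta)}m\Bigr)^{1/d}\Bigr\}\Bigr]\le\delta,\tag{3}$$
$$\mathbb E\operatorname{Reg}(\hat A)\le C\Bigl\{\Bigl(\frac{\Lambda_1}{\nu}\Bigr)^{1/\beta}+m^{-1/d}\Bigr\}.\tag{4}$$

The bounds (3)–(4) imply (1)–(2), and part (a) implies Theorem 9 of [1]. Part (b) also applies, without any modification, to the Holm variant in [1, Section 5], because that set contains $\hat B$.

**Theorem 2 (lower bound).** *Let $\alpha\le1/4$. Put $\Gamma=\log(1/\alpha)$ if $d=1$, and $\Gamma=\log(1/\alpha)+\log_+\nu$ if $d\ge2$. Define*
$$\psi=1\wedge\bigl\{(\Gamma/\nu)^{1/\beta}+n^{-1/d}\bigr\}.$$
*Every $\hat A$ that is valid over $\mathcal P$ satisfies $\sup_{P\in\mathcal P}\mathbb E\operatorname{Reg}(\hat A)\ge\psi/(3000d)$.*

This implies Theorem 17 of [1]. The term $\log_+\nu$ is new.

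**Corollary 3 (exact rate).** *Suppose that $d\ge2$, $\alpha\le1/4$ and $\nu\ge\log_+n$. The minimax expected regret of valid procedures over $\mathcal P$ equals $\psi$, up to factors depending only on $(d,\theta)$. It is attained by $\hat A^+$ with $m=n\wedge\lceil\nu\rceil$.*

*Proof.* For this $m$, we have $\Lambda_1\le\log(2\nu^2/\alpha)\le2\Gamma$. Also
$$m^{-1/d}\le n^{-1/d}+\nu^{-1/d}\le n^{-1/d}+(\Gamma/\nu)^{1/\beta}.$$
Now apply Theorems 1 and 2. ∎

For fixed $\sigma$ and $\lambda$, the condition $\nu\ge\log_+n$ holds for all large $n$.

**Proposition 4 (the unmodified procedure).**

*(a) Let $d\ge2$, $\tau=0$, $\sigma=\lambda=1$, $\theta=3$ and $m=n$, with $\gamma$ and $\alpha$ arbitrary. There is a fixed $P\in\mathcal P$ such that $\mathbb P\{\operatorname{Reg}(\hat A^{\rm ISS})\ge1/3\}\to1$ as $n\to\infty$. Hence (1) and (2) are false for $\hat A^{\rm ISS}$.*

*(b) The bounds (1) and (2) do hold for $\hat A^{\rm ISS}$ if $d=1$. They also hold whenever $[x,y]\subseteq K$ for all $x,y\in K$, for example when $\operatorname{supp}\mu$ is a product of intervals.*

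### Tools

Besides the inequalities of Markov and Cauchy–Schwarz, we use three standard facts.

- **Hoeffding.** A sum of $k$ independent centred sub-Gaussian variables with variance parameter 1 is below $-u$ with probability at most $e^{-u^2/(2k)}$, for $u>0$.
- **Chernoff.** If $p\ge t$, then $\mathbb P\{{\rm Bin}(n,p)<nt/2\}\le e^{-nt/8}$.
- **Ville.** A nonnegative supermartingale started at 1 ever reaches $e^y$ with probability at most $e^{-y}$.

## 3. Proof of the regret bound

We cut $K$ into layers of mass $O(r)$. A fixed point in layer $s$ is missed with probability exponentially small in $s$, and Fubini's theorem finishes the proof.

For $0<r\le1$, write
$$V=\{\eta\ge\tau+\lambda r^\gamma\},\qquad\Delta=\lambda r^\gamma/\sigma,\qquad C_1=2d\,16^d\theta^2.$$
A *cube below $z$* is a set $[z-\rho\mathbf 1,z]$ with $\rho>0$.

**Lemma 5 (layers).** *Let $P\in\mathcal P$ and $0<r\le1$. There is a partition $K=L_0\cup L_1\cup\cdots$, with $\mu(L_s)\le C_1r$ for all $s$, that has the following property. For each $s\ge1$ and $x\in L_s$, there are sets $D$ and $D'$, each of mass at least $sr^d$, such that for every $z\in D'$:*

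- *$z\preceq x$;*
- *some cube below $z$ contains $D$ and is contained in $V$.*

*Proof.* Partition $\mathbb R^d$ into the tiles $r(v+[0,1)^d)$, $v\in\mathbb Z^d$. Group the tiles into *diagonals* $\{Q+jr\mathbf 1:j\in\mathbb Z\}$. Along a diagonal, every point of a tile lies below every point of every later tile.

We first count the diagonals that meet $K$. By (A1), a subset of $K$ with pairwise distances greater than 1 has at most $2^d\theta$ elements, because the balls of radius $1/2$ about them are disjoint. So $K$ is covered by at most $2^d\theta$ unit balls. Each unit ball lies in a block with at most $4/r$ tiles per side, and a diagonal enters a block through one of its $d$ lower faces. Hence at most $2^d\theta\,d(4/r)^{d-1}$ diagonals meet $K$.

Fix one of them. Let $Q_0$ be its first tile that meets $K$, choose $a\in Q_0\cap K$, and put $Q_j=Q_0+jr\mathbf 1$. Then $Q_j\subseteq U$ for $j\ge1$. By (A2), $a+r\mathbf 1\in Q_1\cap V$, so $Q_2\subseteq V$. By (A1), every tile carries mass at most $b=\theta(2r)^d$ inside $K$. In particular, $\mu(Q_j)\le b$ for $j\ge1$.

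Put $w_j=\sum_{3\le i<j}\mu(Q_i)$, and assign $K\cap Q_j$ to the layer $s=\lfloor w_j/(3b)\rfloor$. Each layer receives mass at most $4b$ from the tiles with $j\ge3$, and at most $3b$ from $Q_0,Q_1,Q_2$. Summing over diagonals gives
$$\mu(L_s)\le7b\cdot2^d\theta\,d(4/r)^{d-1}\le C_1r.$$

Now let $x\in Q_j\cap L_s$ with $s\ge1$, so that $w_j\ge3sb$. Let $l$ be the least index with $w_l\ge sb$. Then $w_l\le2sb$, so both
$$D=Q_3\cup\dots\cup Q_{l-1}\qquad\text{and}\qquad D'=Q_l\cup\dots\cup Q_{j-1}$$
have mass at least $sb\ge sr^d$. If $z\in Q_i\subseteq D'$, then $z\preceq x$. The cube $[z-(i-2)r\mathbf 1,z]$ has its lowest corner in $Q_2$. It therefore contains $D$ and is contained in $V$. ∎

**Lemma 6 (one test).** *Condition on the covariates. Suppose that a cube below $X_i$ is contained in $V$ and holds $k$ sample points, where $k\Delta^2\ge100\Lambda_\delta$. Then $p_i\le\alpha/(100m)$ with probability at least $1-e^{-k\Delta^2/8}$.*

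*Proof.* These $k$ points are the first $k$ in the list for $X_i$. By Hoeffding's inequality, $S_k\ge k\Delta/2$ with the stated probability. In that case, using $\log(2k)\le2\log_+n$ and $\Lambda_\delta\ge1$,
$$\log\frac{100m\,p_i}{\alpha}\le\log\frac{520m}{\alpha}+\frac{\log(2\log_+n)}{0.72}-\frac{k\Delta^2}{9}\le9\Lambda_\delta-\frac{100}9\Lambda_\delta<0.\qquad∎$$

**Proof of Theorem 1(b).** It suffices to treat $\hat B$. Set
$$r=\max\Bigl\{\Bigl(\frac{200\Lambda_\delta}{\nu}\Bigr)^{1/\beta},\ \Bigl(\frac{8\log(2/\delta)}m\Bigr)^{1/d}\Bigr\}.$$
We will show that
$$\mathbb P\{\operatorname{Reg}(\hat B)>4C_1r\}\le\delta\qquad\text{and}\qquad\mathbb E\operatorname{Reg}(\hat B)\le4C_1r.\tag{5}$$
Since $r$ is at most 200 times the expression in braces in (3), the first inequality gives (3). The second, with $\delta=1$, gives (4).

Both inequalities are trivial if $r>1$, so assume $r\le1$. Fix $s\ge1$ and $x\in L_s$, and take $D,D'$ from Lemma 5. The point $x$ can be missed in only three ways.

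1. None of $X_1,\dots,X_m$ lies in $D'$. This has probability at most $e^{-smr^d}\le(\delta/2)^s$.

2. Fewer than $snr^d/2$ sample points lie in $D$. By Chernoff's inequality, this has probability at most $e^{-snr^d/8}\le(\delta/2)^s$.

3. Neither event occurs, but the first $i\le m$ with $X_i\in D'$ has $p_i>\alpha/(100m)$. The cube below $X_i$ given by Lemma 5 then holds $k\ge snr^d/2$ points, so $k\Delta^2\ge s\nu r^\beta/2\ge100s\Lambda_\delta$. By Lemma 6, this case has probability at most $e^{-12s\Lambda_\delta}\le(\delta/(2m))^s$.

Thus $\mathbb P(x\notin\hat B)\le3(\delta/2)^s$. By Fubini's theorem,
$$\mathbb E\,\mu\bigl(K\setminus(L_0\cup\hat B)\bigr)\le3C_1r\sum_{s\ge1}(\delta/2)^s\le3C_1r\delta.$$
Since $\mu(L_0)\le C_1r$, this gives the second inequality in (5). Markov's inequality gives the first. ∎

## 4. Proof of the Type I error bound

The repair costs nothing because the constants in $p_i$ leave a little slack. Condition on the covariates throughout, and call a node $i$ *null* if $\eta(X_i)<\tau$.

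**Lemma 7.** *If $i$ is null, then $\mathbb P(p_i\le t)\le0.99\,t$ for $0<t<1$.*

*Proof.* This is the stitching argument of Howard et al. [5], without the final rounding. For $j\ge1$, put
$$y_j=0.72\log(5.2/t)+\log(j\log2)>0,\qquad c_j=1.7\sqrt{y_j}.$$
Since $2.0808=1.7^2\cdot0.72$, the event $p_i\le t$ implies that $S_k\ge c_j\sqrt k$ for some $j$ and some $k\in[2^{j-1},2^j)$.

Fix $j$. Let $v$ be the midpoint of $2^{(j-1)/2}$ and $2^{j/2}$, and let $\xi=c_j/v$. For $k$ in this range, $(1-\sqrt k/v)^2\le(3-2\sqrt2)^2<0.03$. So $S_k\ge c_j\sqrt k$ implies
$$\xi S_k-\frac{\xi^2k}2\ge\frac{c_j^2}2\bigl\{1-(1-\sqrt k/v)^2\bigr\}\ge1.4\,y_j.$$
Every point below $X_i$ has $\eta<\tau$, so $\exp(\xi S_k-\xi^2k/2)$ is a supermartingale. Ville's inequality gives
$$\mathbb P(p_i\le t)\le\sum_{j\ge1}e^{-1.4y_j}=\frac{(t/5.2)^{1.008}}{(\log2)^{1.4}}\sum_{j\ge1}j^{-1.4}\le\frac{1.671\cdot3.112}{5.269}\,t<0.99\,t.$$
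Here we used $\sum_j j^{-1.4}\le1+2^{-1.4}+\int_{2.5}^\infty x^{-1.4}\,dx<3.112$. ∎

**Proof of Theorem 1(a).** We use the first-error argument familiar from [6, 7]. Assume that some node is null, since otherwise there is nothing to prove. Let $H$ be the set of null nodes that have no null parent. Their subtrees partition the null nodes, so $\ell_0=\sum_{i\in H}\ell(i)$ is the number of null leaves.

Consider the first round in which a null node is rejected. Every node above a non-null node is non-null, so in this round some null candidate $i$ passes its own test. Its parent, if it has one, was rejected earlier, so $i\in H$. All null leaves were still unrejected, so $p_i\le\alpha\ell(i)/\ell_0$.

By Lemma 7, such an $i\in H$ exists with probability at most $0.99\alpha$. The added line rejects a null node with probability at most $m\cdot\alpha/(100m)=0.01\alpha$. If no null node is rejected, then $\hat A^+\subseteq U$ by monotonicity. ∎

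## 5. Proof of the lower bound

**The distributions.** Fix an integer $q\ge1$, and put $h=1/q$ and $a=\lambda h^\gamma$. Cut $\mathbb R^d$ into half-open cells of side $h$, and give $x$ the *level* $\sum_j\lfloor qx_j\rfloor$. The $q^d$ cells in $[0,1)^d$ have at most $dq$ different levels. So some level $l$ is shared by a set $W$ of $N\ge q^{d-1}/d$ of these cells.

For $S\subseteq W$, define
$$\eta_S=\begin{cases}\tau+\lambda&\text{at levels greater than }l,\\ \tau+a&\text{on the cells in }S,\\ \tau-a&\text{elsewhere.}\end{cases}$$
Under $P_S$, let $X$ be uniform on $[0,1]^d$ and let $Y\mid X\sim N(\eta_S(X),\sigma^2)$.

If $x\preceq y$ lie in different cells, then $y$ has the greater level. Hence $\eta_S$ is increasing. Condition (A1) holds for the uniform distribution. Condition (A2) holds for $r\le h$ because $\eta_S\ge\tau+a$ on $U$. It holds for $r>h$ because $x+r\mathbf 1$ then has level greater than $l$. So $P_S\in\mathcal P$.

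Put $k=\lceil N/2\rceil$ and $M=N-k+1\ge\max(1,N/2)$.

**Claim.** *Let $\hat A$ be valid over $\mathcal P$, and suppose that*
$$8\lfloor8nh^d\rfloor\,a^2/\sigma^2\le\log(M/\alpha).\tag{6}$$
*Then $\hat A$ has expected regret at least $h/(16d)$ under some $P_S$.*

*Proof.* We use the second-moment method; see [8]. Fix $S$ of size $k-1$. Let $E$ be the event that $\hat A$ meets one of the $M$ cells in $W\setminus S$. By validity, $\mathbb P_S(E)\le\alpha$.

For $v\in W\setminus S$, let $n_v$ be the number of sample points in $v$, and let $I_v$ be the indicator of $\{n_v\le8nh^d\}$. By Markov's inequality, $I_v=0$ has probability at most $1/8$ under each of our distributions.

Let $Z_v$ be the likelihood ratio of the sample under $P_{S\cup\{v\}}$ against $P_S$. Under $P_S$ and given the covariates, the $Z_v$ are independent, with mean 1 and variance $e^{4n_va^2/\sigma^2}-1$. When $I_v=1$, condition (6) bounds this variance by $\sqrt{M/\alpha}-1\le M/(4\alpha)$. Hence
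$$\bar Z=\frac1M\sum_vI_v(Z_v-1)\qquad\text{satisfies}\qquad\mathbb E_S\bar Z^2\le\frac1{4\alpha}.$$
By Cauchy–Schwarz,
$$\frac1M\sum_v\mathbb P_{S\cup\{v\}}(\hat A\text{ meets }v)\le\frac18+\frac1M\sum_v\mathbb E_S(1_EI_vZ_v)\le\frac18+\alpha+\mathbb E_S(1_E\bar Z)\le\frac18+\frac14+\frac12=\frac78.$$

Now average over $S$. The set $S'=S\cup\{v\}$ is then a uniform $k$-subset of $W$, and $v$ is uniform in $S'$. So for some $S'$, the expected number of its cells that are disjoint from $\hat A$ is at least $k/8$ under $P_{S'}$. The expected regret is therefore at least $kh^d/8\ge h/(16d)$. ∎

**Proof of Theorem 2.** The left side of (6) is at most $64\nu h^\beta$. Condition (6) holds in each of the following cases.

- **$h\le h_1:=(9n)^{-1/d}$.** The left side is zero.

- **$h\le h_2:=\{\log(1/\alpha)/(64\nu)\}^{1/\beta}$.** The left side is at most $\log(1/\alpha)$.

- **$d\ge2$ and $h\le h_3:=\{\log_+\nu/(128\beta\nu)\}^{1/\beta}$.** The left side is at most $(\log_+\nu)/(2\beta)$. If $\nu\le e$, this is less than $\log4$. If $\nu>e$, it is at most $\log q$, because $q^\beta\ge\nu/\log\nu\ge\sqrt\nu$. Either bound suffices, since $M/\alpha\ge\max(4,2q^{d-1}/d)\ge\max(4,q)$.

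Put $h_3=0$ when $d=1$. Let $h_*=\max(h_1,h_2,h_3)$ and take $q=\lceil1/h_*\rceil$. Then (6) holds and $h\ge(1\wedge h_*)/2$.

We have $(128\beta)^{1/\beta}\le16$ for $\beta\ge2$, and $t\mapsto t^{1/\beta}$ is subadditive. Therefore
$$(\Gamma/\nu)^{1/\beta}+n^{-1/d}\le9h_1+64h_2+16h_3\le89h_*.$$
The Claim now gives expected regret at least $\psi/(32\cdot89\,d)\ge\psi/(3000d)$. ∎

## 6. The unmodified procedure

Sections 3–5 do not depend on this section.

### The counterexample: proof of Proposition 4(a)

Let $\mu$ be uniform on the union of three unit cubes,
$$T_1=[0,1]^d,\qquad T_2=T_1+(10,2,\dots,2),\qquad T_3=T_1+(8,-2,\dots,-2).$$
Let $\eta=1$ on $[0,\infty)^d$ and $\eta=-2$ elsewhere, and let $Y=\eta(X)$. Then $\eta$ is increasing, $K=T_1\cup T_2$, and (A1)–(A2) hold with the stated parameters. So $P\in\mathcal P$.

Every point of $T_2$ lies above all of $T_1$ and all of $T_3$. It is within distance 5 of every point of $T_3$, but at distance at least 9 from $T_1$. No point of $T_1$ is comparable with a point of $T_3$.

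Let $n_j$ be the number of sample points in $T_j$. With probability tending to 1, the sample points are distinct, $n_2\ge1$ and $n_1\le2n_3$. Assume that this event occurs, and call the minimal sample points of $T_2$ *gates*.

The list for a gate contains first the gate itself, then all sample points of $T_3$, then all those of $T_1$. Its partial sums start at 1, fall to $1-2n_3$, and rise to $1-2n_3+n_1\le1$. For a point of $T_3$, all partial sums are negative. In both cases $S_k\le1$ for every $k$, so each term in the minimum defining $p_i$ is at least
$$5.2\exp\Bigl(-\frac1{2.0808}+\frac{\log\log2}{0.72}\Bigr)>\frac{5.2}e>1.$$
Thus every gate and every point of $T_3$ has $p_i=1$.

Let $J$ consist of the gates and the sample points in $T_1\cup T_3$. Every node below a member of $J$ belongs to $J$. So in the first round that rejects a member of $J$, some candidate in $J$ must pass its own test.

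That candidate cannot be a gate or lie in $T_3$, because its $p$-value would be 1. It cannot lie in $T_1$ either. A node in $T_1$ is not maximal, and its parent is either in $T_1$ or a gate, so its parent is still unrejected.

Hence no member of $J$ is ever rejected. It follows that $\hat A^{\rm ISS}\cap T_1=\emptyset$, and the regret is at least $1/3$. ∎

**Where the original proof fails.** Lemma 29 of [1], the last lemma of its Appendix A.2, takes a point $x$ above a hypercube contained in $V$. It considers a cube below $x$ that is large enough to contain this hypercube. It then applies Hoeffding's inequality as though the large cube were also contained in $V$. In our example, with $x\in T_2$ and the hypercube in $T_1$, the large cube contains $T_3$. Lemma 5 avoids this problem by comparing only points on the same diagonal.

### Proof of Proposition 4(b)

We use the following observation.

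> (∗) If $p_j\le\alpha/m$ for every $j\le m$ with $X_j\succeq X_i$, then the unmodified procedure rejects $i$.

Otherwise, at termination, the highest unrejected node on the forest path from $i$ to its root would be a candidate. Its threshold would be at least $\alpha/m$, so it would be rejected.

**The case $d=1$.** In case 3 of the proof of Theorem 1(b), let $[X_i-\rho,X_i]$ be the cube that was used. For each $X_j\ge X_i$ with $j\le m$, the interval $[X_i-\rho,X_j]$ also contains $D$ and is contained in $V$. Apply Lemma 6 to all these points. By (∗), node $i$ is rejected except with probability at most $m(\delta/(2m))^s\le(\delta/2)^s$. The rest of the proof is unchanged, and even gives (3)–(4).

**The case where $[x,y]\subseteq K$ for all $x,y\in K$.** Let $\delta\in(0,1]$ and write $t=(r/2)^d/\theta$. Choose the least $r$ such that
$$nt\Delta^2\ge200\Lambda_\delta\qquad\text{and}\qquad mt\ge8\log(3m/\delta).$$
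Then $r$ is at most a constant $C(d,\theta)$ times the expression in braces in (1), and we may assume $r\le1$. Let
$$G=\{z\in K:z-2r\mathbf 1\succeq a\text{ for some }a\in K\}.$$
For $z\in G$, the cube $[z-r\mathbf 1,z]$ is contained in $K\cap V$. By (A1), its mass is at least $t$.

Given $X_i\in G$, the number of sample points in its cube stochastically dominates ${\rm Bin}(n,t)$. Chernoff's inequality and Lemma 6 give
$$\mathbb P(X_i\in G,\ p_i>\alpha/m)\le e^{-nt/8}+e^{-12\Lambda_\delta}\le\frac{2\delta}{3m}.$$
Every point of $\operatorname{supp}\mu$ above a point of $G$ belongs to $G$. So by (∗), with probability at least $1-2\delta/3$, every $i\le m$ with $X_i\in G$ is rejected.

In the notation of Lemma 5, a point $x\in K\setminus L_0$ lies in a tile $Q_j$ with $j\ge4$. Hence $x-3r\mathbf 1\succeq a$, and so $[x-r\mathbf 1,x]\subseteq G$. This cube contains none of $X_1,\dots,X_m$ with probability at most $e^{-mt}\le\delta/(3m)$. By Fubini and Markov, with probability at least $1-\delta/3$, the points $x$ for which this happens have total mass at most $1/m$.

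Thus $\operatorname{Reg}(\hat A^{\rm ISS})\le C_1r+1/m$ with probability at least $1-\delta$, which gives (1). For (2), take $\delta=1/m$ and use $\operatorname{Reg}\le1$, $\Lambda_{1/m}\le2\Lambda_1$ and $\log_+(m^2)\le2\log_+m$. ∎

## 7. Comparison with the original proofs

Three ideas here come from [1]: working along the direction $\mathbf 1$, using one region for responses and a higher region for a test point, and perturbing $\eta$ on an antichain of cells. Cutting a grid into diagonal chains is a classical device.

**Regret bound.** The proof in [1] projects onto $\mathbf 1^\perp$, covers the projection by Euclidean balls, and finds pairs of hypercubes in overlapping tubes. Two further lemmas give concentration simultaneously over all tubes and test points. It then analyses the graph algorithm and integrates the tail bound. The proof in Section 3 uses one partition and an estimate at one fixed point. It needs no simultaneous concentration, no analysis of the graph algorithm and no tail integration. One application of Fubini's theorem gives both bounds.

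**Lower bound.** The proof in [1] uses two families of distributions, one of which has varying marginals. It relies on Dilworth's theorem, Assouad's lemma, the Neyman–Pearson lemma, a Gaussian tail estimate and Pinsker's inequality. Section 5 uses one family, the pigeonhole principle and one second-moment estimate. Both original terms and the new logarithm follow from the single condition (6).
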